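\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{thm2}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\KM}{\mathrm{K}^b(\mathrm{Chow})}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
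\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The motive of the Hilbert scheme of points beyond the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Vial proved that a multiplicative Chow--K\"unneth decomposition of a smooth projective variety $X$, with Chern classes of grade zero, induces one on the Hilbert cube $X^{[3]}$. When $\dim X\geq 3$, this is the last smooth Hilbert scheme of points. Using weight complexes, we extend their theorem, over $\C$ and in every dimension, to $X^{[n]}$ for all $n\leq 10$. We also extend it to desingularizations of $X^{[4]}$ and $X^{[5]}$. The hypothesis on the Chern classes is necessary for a decomposition compatible with the Hilbert--Chow morphism. Some bound on $n$ is necessary too: if $n\geq 487$ and $\dim X\geq n^3$, then $X^{[n]}$ has no Chow--K\"unneth decomposition at all.
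\end{abstract}

\maketitle

Let $X$ be a smooth projective complex variety of dimension $d\geq1$. A \emph{Chow--K\"unneth decomposition} of $X$ is a splitting $\h(X)=\bigoplus_i\h^i(X)$ of its rational Chow motive in which $\h^i(X)$ has cohomology $\HH^i(X)$. It is \emph{multiplicative} if the intersection product maps $\h^i(X)\otimes\h^j(X)$ to $\h^{i+j}(X)$. In that case the groups
\[
\CH^p(X)_s:=\CH^p(\h^{2p-s}(X))
\]
make the Chow ring a bigraded ring, and the \emph{grade} $s$ is expected to split the Bloch--Beilinson filtration. The notion is due to Shen and Vial \cite{sv}. Abelian varieties and K3 surfaces are the basic examples.

Suppose that $X$ has such a decomposition and that its Chern classes have grade $0$. Shen and Vial showed that $X^{[2]}$ \cite{sv} and $X^{[3]}$ \cite[Theorem 1]{cube} have the same two properties. They work over any field. They also assume self-duality, which was later found to be automatic \cite[Proposition 2.7]{flv}. The Hilbert schemes of any number of points on a K3 or abelian surface are treated in \cite{vial,ftv,noy}. For $d\geq3$ we know of no such result past $n=3$. The scheme $X^{[n]}$ is then singular \cite{cheah}, and it is reducible once $d\geq4$ and $n\geq8$ \cite{cevv}. The closest work in this range is the computation of the class of $X^{[n]}$ in the Grothendieck ring of varieties for $n\leq8$, by Graffeo, Monavari, Moschetti and Ricolfi \cite{gmmr}.

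The question does not require smoothness. A projective scheme $Y$ has a weight complex $\h(Y)$ in the sense of Gillet and Soul\'e \cite{gs}. This is an algebra in the homotopy category of complexes of Chow motives, and it is the usual motive when $Y$ is smooth. We define multiplicative Chow--K\"unneth decompositions of $\h(Y)$ as above, with cohomological degree replaced by weight (Definition \ref{def CK}). Such a decomposition makes the operational Chow ring of $Y$ a bigraded ring, and the Chow groups of $Y$ a bigraded module over it. Our main result reads as follows.

\begin{thm2}\label{thm main}
Let $X$ be a smooth projective complex variety of any dimension, with a multiplicative Chow--K\"unneth decomposition, and let $2\leq n\leq10$. The following are equivalent.
\begin{enumerate}[(i)]
\item $c_p(X)\in\CH^p(X)_0$ for all $p$.
\item $X^{[n]}$ has a multiplicative Chow--K\"unneth decomposition for which the Hilbert--Chow morphism $X^{[n]}\to X^{(n)}$ is of pure grade $0$.
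\end{enumerate}
The decomposition in (ii) can be chosen so that the Chern classes of the tautological bundles $\mathcal O_X^{[n]}$ and $\mathscr T_X^{[n]}$ have grade $0$, as do those of $X^{[n]}$ when it is smooth. The implication (ii)$\Rightarrow$(i) holds for every $n\geq2$.
\end{thm2}

For $n=3$ this contains the theorem of Shen and Vial over $\C$. The method also produces new smooth examples.

\begin{thm2}\label{thm res}
Let $X$ be as in Theorem \ref{thm main}(i). Then $X^{[4]}$ and $X^{[5]}$ have projective desingularizations which carry a self-dual multiplicative Chow--K\"unneth decomposition with Chern classes of grade $0$.
\end{thm2}

One would like to remove the bound on $n$ from Theorem \ref{thm main}. This is impossible, even for projective spaces, and even if multiplicativity is given up.

\begin{thm2}\label{thm no}
Let $n\geq487$, and let $X$ be any smooth projective complex variety of dimension $d\geq n^3$. Then $X^{[n]}$ has no Chow--K\"unneth decomposition.
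\end{thm2}

We do not claim that either bound is sharp. The range $11\leq n\leq486$ is left open, as is the case of many points on a variety of small dimension $d\geq3$. Theorem \ref{thm no} is about the singular scheme $X^{[n]}$ and says nothing about its desingularizations.

The proof of Theorem \ref{thm main} does not resolve the map $X^n\dashrightarrow X^{[n]}$. Instead we realize the infinitesimal neighbourhoods of all $n$-tuples of points of $X$ inside one smooth family, whose fibre powers have Chow rings generated by diagonals and Chern classes. If the punctual Hilbert schemes have mixed Tate motives, the algebra $\h(X^{[n]})$ is then built from the motives of the powers of $X$ by means of these classes alone. The idea of deducing multiplicativity from universality is Vial's \cite{vial}, and the use of complete intersections as universal models is Voisin's \cite{voisin}. We do not use her conjecture on universally defined cycles.

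\medskip
\textbf{Outline.} Section 1 contains the definitions and some lemmas on Tate motives. The family is constructed in Section 2. In Section 3 we deduce a criterion, valid for all $n$ and $d$, for the existence of a multiplicative decomposition. Its hypothesis is checked for $n\leq10$ in Section 4. Theorems \ref{thm main} and \ref{thm res} are proved in Section 5, and Theorem \ref{thm no} in Section 6.

\medskip
\textbf{Conventions.} Schemes are separated and of finite type over $\C$, and $X$ is connected. All coefficients are rational, and $\HH_*$ is Borel--Moore homology. Motives are contravariant. We write $\DM(Z)$ for the stable $\infty$-category of rational motives over $Z$, with its six operations \cite{cd}, and we put $M\tw j:=M(j)[2j]$. Nilpotents have no effect on motives. An affine bundle is a torsor under a vector bundle.

\section{Chow--K\"unneth decompositions of singular varieties}

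\subsection{Weight complexes}
Bondarko's weight complex functor $t$ maps the compact objects of $\DM(\C)$ to the bounded homotopy category $\KM$ of Chow motives. It is exact and symmetric monoidal, and it is the identity on Chow motives \cite{bon09,aoki}. For a projective scheme $a:Y\to\Spec\C$ we put $\h(Y):=t(a_*\one)$. This commutative algebra is represented by the complex $\h(Y_0)\to\h(Y_1)\to\cdots$ of a smooth hyperenvelope of $Y$ \cite[\S6.6]{bon09}. By descent \cite{gs,kimura},
\[
\Hom(\one\tw{-p},\h(Y))=\CH^p(Y),\qquad \Hom(\h(Y),\one\tw{-p})=\CH_p(Y),
\]
where $\CH^*(Y)$ is the operational Chow ring. Applying $\HH^i$ termwise to $\h(Y)$ gives a complex whose $j$-th cohomology is $\mathrm{gr}^W_i\HH^{i+j}(Y)$.

\begin{defn}\label{def CK}
A \emph{Chow--K\"unneth decomposition} of $Y$ is a finite decomposition $\h(Y)=\bigoplus_w\h^w(Y)$ in $\KM$ such that the complex $\HH^i(\h^w(Y))$ is acyclic for $i\neq w$. It is \emph{multiplicative} if the product maps $\h^v(Y)\otimes\h^w(Y)$ to $\h^{v+w}(Y)$. The classes of \emph{grade} $s$ are the elements of
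\[
\CH^p(Y)_s:=\Hom(\one\tw{-p},\h^{2p-s}(Y)),\qquad \CH_p(Y)_s:=\Hom(\h^{2p+s}(Y),\one\tw{-p}).
\]
We give $\h^w(Y)\tw{-j}$ the degree $w+2j$, and call a morphism of motives \emph{graded} if it preserves degrees. A morphism of schemes is \emph{of pure grade $0$} if its pull-back is graded.
\end{defn}

For smooth $Y$ these are the notions of \cite{cube}, because Chow motives form a full subcategory of $\KM$ closed under summands. We always give $X^n$ the product decomposition, and $X^{(n)}$ its $\Sn$-invariant part.

\begin{lem}\label{lem graded}
Let $X$ be smooth projective with a multiplicative Chow--K\"unneth decomposition. Then pull-back and push-forward along diagonal embeddings, projections and permutations between powers of $X$ are graded. So is multiplication by a class of grade $0$.
\end{lem}

\begin{proof}
The product of $\h(X)$ is graded by assumption, and the unit is graded since $\CH^0(X)=\HH^0(X)$. This gives the claims on pull-backs and multiplication. Push-forwards are transposes of pull-backs, and the decomposition is self-dual by \cite[Proposition 2.7]{flv}.
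\end{proof}

\subsection{Tate morphisms}
We call $f:Y\to Z$ \emph{Tate} if $f_!\one$ lies in the thick subcategory of $\DM(Z)$ generated by the $\one\tw j$. A scheme is Tate if its structure morphism is. Tate morphisms are stable under composition and base change. If two of a scheme, a closed subscheme and its complement are Tate over $Z$, then so is the third. Affine bundles and Grassmann bundles are Tate. The quotient of a Tate scheme by a finite group is Tate, since its motive is a summand. Results close to the next two lemmas appear in \cite{totaro}.

\begin{lem}\label{lem torsor}
Let $q:\tilde Y\to Y$ be a torsor under a connected linear algebraic group, and let $f:Y\to Z$ be a morphism. If $f\circ q$ is Tate, then so is $f$.
\end{lem}

\begin{proof}
It suffices to show that $\one_Y$ lies in the thick subcategory generated by the twists of $q_!\one$. This property of $q$ is stable under composition. Dividing first by a Borel subgroup, we write $q$ as a tower of $\mathbb G_a$-torsors and $\Gm$-torsors followed by a smooth projective surjection. For the last map, a power of a relatively ample class splits $\one$ off the direct image. For a $\mathbb G_a$-torsor, $q_!\one=\one\tw{-1}$. For a $\Gm$-torsor, $q_!\one$ is the fibre of the first Chern class $c:\one\tw{-1}\to\one$. The subcategory then contains the cone of every power of $c$, and $c$ is nilpotent.
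\end{proof}

\begin{lem}\label{lem orbits}
Let $J$ be an extension of a product of general linear groups by a unipotent group.
\begin{enumerate}[(i)]
\item A bundle associated with a $J$-torsor is a Tate morphism if its fibre is Tate.
\item Let $Y\to Z$ be $J$-equivariant. If its image consists of finitely many orbits and its closed fibres are Tate, then $Y$ is Tate.
\end{enumerate}
\end{lem}

\begin{proof}
A $J$-torsor $\tilde Z\to Z$ is a tower of affine bundles and of complements of subbundles in vector bundles, so it is Tate. For (i), apply Lemma \ref{lem torsor} to $\tilde Z\times F\to\tilde Z\times^JF$, where $F$ is the fibre. In (ii), the preimage of an orbit $J/H$ is $J\times^HF$. This is a finite quotient of $J\times^{H^0}F$, which is Tate by Lemma \ref{lem torsor} since $J\times F$ is Tate.
\end{proof}

We apply this to tori, to general linear groups, and to powers of
\[
J_n:=\operatorname{Aut}\big(\C[[t_1,\dots,t_d]]/\m^{n+1}\big).
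\]

\section{A universal family for $X^{[n]}$}

\subsection{Finite algebras}\label{sec alg}
Let $B_n$ be the affine scheme of commutative associative products on $\C^n=\langle e_0,\dots,e_{n-1}\rangle$ with unit $e_0$. Let $G\subset\GL_n$ be the stabilizer of $e_0$. We denote by $\Emb(X)$ the scheme parametrizing a point of $B_n$ together with a closed embedding of its spectrum in $X$. It is a $G$-torsor over $X^{[n]}$. It is also open in a Weil restriction of $X$, so it is smooth of relative dimension $nd$ over $B_n$, with relative tangent bundle $\mathscr T_X^{[n]}$.

Let $R\to B_n$ be a $G$-equivariant projective morphism, with a linearized relatively ample bundle. We put
\[
X[R]:=(\Emb(X)\times_{B_n}R)/G.
\]
This scheme is projective over $X^{[n]}=X[B_n]$, and it is smooth if $R$ is. The construction applies equally to a smooth quasi-projective family.

\subsection{The family}
For a partition $\alpha$ of the set $\{1,\dots,n\}$, let $X^\alpha\subset X^n$ be the corresponding diagonal. It is a power of $X$.

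\begin{prop}\label{prop family}
Let $X$ be smooth projective of dimension $d$. There exist a smooth quasi-projective family $\cX\to V$ of relative dimension $d$ over an affine space, an $\Sn$-equivariant affine bundle $S\to X^n$, and an equivariant morphism $g$ from $S$ to the $n$-th fibre power $U$ of $\cX$ over $V$, with the following properties.
\begin{enumerate}[(a)]
\item Let $U_\alpha\subset U$ be the diagonals, and let $S_\alpha\subset S$ be the preimage of $X^\alpha$. Then $g^{-1}(U_\alpha)=S_\alpha$ as sets. The image of $g^*:\CH^*(U_\alpha)\to\CH^*(S_\alpha)=\CH^*(X^\alpha)$ consists of polynomials in the diagonals and the Chern classes of the factors.
\item The reductions of $X^{[n]}\times_{X^{(n)}}S$ and $\cX^{[n]}\times_{\cX^{(n)}}S$ are equivariantly isomorphic over $S$. The isomorphism identifies the universal subschemes, and the restrictions to them of $\mathscr T_X$ and $\mathscr T_{\cX/V}$.
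\end{enumerate}
Here $\cX^{[n]}$ and $\cX^{(n)}$ are taken relative to $V$.
\end{prop}

\begin{proof}
By Jouanolou's device there is an affine bundle $S_0\to X^{(n)}$ with affine total space. Put $S=S_0\times_{X^{(n)}}X^n$. Let $\Sigma\subset X\times S_0$ be the support of the universal cycle, with ideal $I$, and let $\Sigma'$ be defined by $I^{n+1}$. Both are finite over $S_0$, hence affine. The sheaves $\Omega_{\Sigma'/S_0}$ and $\Omega_X$ agree modulo $I^n$.

Embed $\Sigma'$ in $\A^m\times S_0$ over $S_0$. The differential makes $\mathscr T_X|_\Sigma$ a subbundle of $\mathcal O_\Sigma^m$. As $\Sigma$ is affine, this subbundle is the image of an idempotent matrix. Let $\Pi$ be the smooth affine variety of idempotent $m\times m$ matrices of rank $d$, with its image and kernel bundles $\mathscr I$ and $\mathscr K$. By smoothness, the map $\Sigma\to\Pi$ extends to $\Sigma'$. We obtain a closed embedding
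\[
\Sigma'\hookrightarrow N\times S_0,\qquad N:=\A^m\times\Pi,
\]
with $\mathscr I|_\Sigma\cong\mathscr T_X|_\Sigma$. Along $\Sigma$, the subbundle $\mathscr E:=\mathscr K\oplus\mathscr T_\Pi$ of $\mathscr T_N$ is a complement to $\mathscr T_X$. Differentiation therefore maps the ideal $I'$ of $\Sigma'$ in $N\times S_0$ onto
\[
\ker(\Omega_N|_\Sigma\to\Omega_X|_\Sigma)\cong\mathscr E^\vee|_\Sigma.
\]
Since $N\times S_0$ is affine, the restriction $\mathscr E^\vee\to\mathscr E^\vee|_\Sigma$ lifts to $I'$. The lift is a section $\sigma$ of $\mathscr E$ on $N\times S_0$ that vanishes on $\Sigma'$ and has surjective relative differential along $\Sigma$.

Choose a finite-dimensional space $V\subset\HH^0(N,\mathscr E)$ with $\sigma\in V\otimes\mathcal O(S_0)$, large enough to surject onto the sum of the fibres of $\mathscr E$ at any $n$ distinct points. Put
\[
\cX:=\{(v,x)\in V\times N:\ v(x)=0\text{ and }\mathrm dv_x\text{ is surjective}\}.
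\]
This is smooth of relative dimension $d$ over $V$. The section $\sigma$ defines a map $S_0\to V$ and a closed embedding $\Sigma'\hookrightarrow\cX\times_VS_0$. The $n$ tautological maps $S\to\Sigma$ now define $g$, and $g^{-1}(U_\alpha)=S_\alpha$.

Let $U_\alpha^\circ\subset U_\alpha$ be the complement of the smaller diagonals. It is open in a vector bundle over an open subset of a power of $N$. Since $N$ is an affine bundle over $\Gr(d,m)$, the ring $\CH^*(U^\circ_\alpha)$ is generated by the Chern classes of the pull-backs of $\mathscr I$. By excision, $\CH^*(U_\alpha)$ is spanned by products of such classes with the classes of the diagonals $U_\beta\subseteq U_\alpha$. The class $g^*[U_\beta]$ is supported on $S_\beta$, which is irreducible of the same codimension, so it is a multiple of $[S_\beta]$. This proves (a).

At a closed point of $\Sigma$, the local rings of $X$ and of the fibre of $\cX$ both surject onto the local ring of the fibre of $\Sigma'$. The first surjection is bijective modulo $\m^{n+1}$. So is the second, by a count of lengths. Hence the fibres of $X\times S_0$, $\Sigma'$ and $\cX\times_VS_0$ contain the same length-$n$ subschemes supported on $\Sigma$. The two reduced schemes in (b) are thus the same closed subscheme of the relative Hilbert scheme of $\Sigma'\times_{S_0}S$. The ideal $I^n$ vanishes on the fibres of the universal subscheme, and therefore on the subscheme itself, which is flat over a reduced base. There, $\Omega_{\cX/V}\to\Omega_{\Sigma'/S_0}=\Omega_X$ is a surjection of bundles of rank $d$, hence an isomorphism.
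\end{proof}

\section{A criterion for multiplicativity}

\begin{thm}\label{thm criterion}
Fix $n$, $d$ and $R\to B_n$ as in \S\ref{sec alg}. Assume that the closed fibres of $\A^d[R]\to(\A^d)^{(n)}$ are Tate. Let $X$ be smooth projective of dimension $d$, with a multiplicative Chow--K\"unneth decomposition and Chern classes of grade $0$. Then $X[R]$ has a multiplicative Chow--K\"unneth decomposition for which $X[R]\to X^{(n)}$ is of pure grade $0$. The Chern classes of $\mathcal O_X^{[n]}$ and $\mathscr T_X^{[n]}$ have grade $0$, and so do those of $X[R]$ if it is smooth.
\end{thm}

\begin{proof}
We keep the notation of Proposition \ref{prop family} and its proof. Let $\one_\alpha\in\DM(U)$ be the direct image of the unit of $U_\alpha$. Let $\mathcal H$ be the closure of the objects $\one_\alpha\tw j$ under finite sums and summands, and let $\mathcal D$ be the thick subcategory they generate.

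\emph{Step 1: the category $\mathcal D$.} Write $U_\alpha\cap U_\beta=U_\gamma$, and let $c$ be its codimension in $U_\beta$. All three schemes are smooth. Base change and purity give
\begin{equation}\label{eq hom}
\one_\alpha\otimes\one_\beta=\one_\gamma,\qquad
\Hom(\one_\alpha,\one_\beta\tw j[i])=\Hom_{\DM(U_\gamma)}(\one,\one\tw{j-c}[i]).
\end{equation}
For $i=0$ this group is $\CH^{j-c}(U_\gamma)$. The morphism attached to a class is restriction to $U_\gamma$, followed by multiplication by the class, followed by the Gysin map. For $i>0$ the group vanishes. Hence $\mathcal H$ is the heart of a bounded weight structure on $\mathcal D$ \cite[\S\S4.3, 5.2]{bon10}.

By \cite[Lemma 3.2 and Proposition 3.3]{sosnilo}, restriction is then an equivalence from exact functors on $\mathcal D$ to additive functors on $\mathcal H$, for any idempotent complete stable $\infty$-category as target. Applying this twice gives the same statement for functors of two variables that are exact in each. In particular, natural transformations may be defined, and shown to vanish, on $\mathcal H$.

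\emph{Step 2: the grading.} With $a:S\to\Spec\C$, consider the exact functor
\[
\Phi:=t\circ a_*\circ g^*:\mathcal D\longrightarrow\KM.
\]
By homotopy invariance $\Phi(\one_\alpha\tw j)=\h(X^\alpha)\tw j$, which is graded. The morphisms \eqref{eq hom} with $i=0$ are sent to graded morphisms. Indeed, restriction goes to pull-back along a diagonal. Multiplication goes to multiplication by a class of grade $0$, by Proposition \ref{prop family}(a) and the hypothesis on Chern classes. The Gysin map pulls back to an element of $\Hom(\one_{S_\gamma}\tw{-c},\one_{S_\beta})=\CH^0(S_\gamma)=\Q$, so it goes to a multiple of the push-forward along $X^\gamma\to X^\beta$. Lemma \ref{lem graded} applies in each case.

Thus $\Phi|_{\mathcal H}$, which takes values in the ordinary category of Chow motives, splits according to degree. By Step 1 the splitting extends to a decomposition $\Phi=\bigoplus_w\Phi^w$ into exact functors. For every $M\in\mathcal D$, almost all $\Phi^w(M)$ vanish, and $\HH^i(\Phi^w(M))$ is acyclic for $i\neq w$. This is because both properties hold on $\mathcal H$ and pass to cones and summands.

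The functor $\Phi$ comes with natural transformations
\begin{equation}\label{eq lax}
\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M'),\qquad \Phi(M)\to\Phi(\sigma^*M)\quad(\sigma\in\Sn).
\end{equation}
On the generators, these are pull-back along $X^\gamma\to X^\alpha\times X^\beta$ and a permutation of factors. Their components that change the degree therefore vanish on $\mathcal H$, and by Step 1 on $\mathcal D$. So the maps \eqref{eq lax} are graded.

\emph{Step 3: the Hilbert scheme.} Let $f:\mathcal Y:=\cX[R]\times_{\cX^{(n)}}U\to U$ be the projection, which is proper, and put $\mathcal A:=f_*\one$. Over $U_\alpha^\circ$, the choices of coordinates to order $n$ at the $|\alpha|$ distinct points form a torsor under $J_n^{|\alpha|}$. Up to nilpotents, $f$ is the associated bundle whose fibre is a fibre of $\A^d[R]\to(\A^d)^{(n)}$. By Lemma \ref{lem orbits}(i), $f$ is Tate over $U_\alpha^\circ$. The localization triangles show first that the extensions by zero of the $\one_{U_\alpha^\circ}$ lie in $\mathcal D$, and then that $\mathcal A\in\mathcal D$.

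Put $Y:=X[R]\times_{X^{(n)}}X^n$. Proper base change, Proposition \ref{prop family}(b) and homotopy invariance give
\[
\Phi(\mathcal A)\cong\h(Y)
\]
as algebras with $\Sn$-action. By Step 2, the $\Phi^w(\mathcal A)$ form a Chow--K\"unneth decomposition of $Y$. The product and the $\Sn$-action are composites of the maps \eqref{eq lax} with the images under $\Phi$ of $\mathcal A\otimes\mathcal A\to\mathcal A$ and $\sigma^*\mathcal A\to\mathcal A$. They are therefore graded. So is $\h(X^n)\to\h(Y)$, which is the image of the unit of $\mathcal A$. Since $X[R]=Y/\Sn$, taking invariants gives the required decomposition of $\h(X[R])$.

\emph{Step 4: Chern classes.} The $p$-th Chern class of a vector bundle on $\mathcal Y$ is a morphism $\one\tw{-p}\to\mathcal A$ in $\mathcal D$. The class it induces on $Y$ thus has grade $0$. By Proposition \ref{prop family}(b), this applies to $\mathscr T_X^{[n]}$ and to the bundles induced by $G$-equivariant bundles on the open image $R'\subset R$ of $\Emb(X)\times_{B_n}R$. One of these is $\mathcal O_X^{[n]}$. If $X[R]$ is smooth, then so is $R'$, and the tangent bundle of $X[R]$ has class $\mathscr T_X^{[n]}+\mathscr T_{R'}-\operatorname{Lie}G$ in $K$-theory.
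\end{proof}

\section{A stratification of the punctual Hilbert scheme}

Let $P_n(d)$ be the scheme of length-$n$ subschemes of $\A^d$ supported at the origin.

\begin{prop}\label{prop punctual}
The scheme $P_n(d)$ is Tate for all $d$ and all $n\leq10$.
\end{prop}

As in \cite{cevv,gmmr}, we stratify by Hilbert functions. All loci in this section are reduced.

\subsection{Inverse systems}
By Macaulay duality, $P_n(d)$ parametrizes the $n$-dimensional subspaces $M$ of $D=\C[x_1,\dots,x_d]$ that are stable under differentiation. Let $M_{\leq i}=M\cap D_{\leq i}$, let $M_i\subset D_i$ be the space of leading forms of degree $i$, and let $h_i=\dim M_i$. We write $Q=M_2$ and $C=M_3$. The symbol $\partial$ denotes the span of first derivatives, and $Q^{(1)}$ is the space of cubics $F$ with $\partial F\subset Q$. For a form $F$, let $L_F\subset D_1$ be the smallest space of variables in which $F$ can be written. Its dimension is $\dim\partial F$.

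\begin{lem}\label{lem rank}
Consider a map of vector bundles on a scheme $Z$. Let $Z_r$ be the locus where it has rank $r$. Let $Z'_r$ parametrize a point of $Z$ with an $r$-dimensional subspace of the target containing the image. Let $Z''_r$ parametrize a point of $Z$ with a codimension-$r$ subspace of the source contained in the kernel. If one of these three sequences consists of Tate schemes for $r\leq r_0$, then so do the other two.
\end{lem}

\begin{proof}
The schemes $Z'_r$ and $Z''_r$ are each stratified by $Z_r$ and by Grassmann bundles, possibly empty, over the $Z_k$ with $k<r$. Use induction on $r$.
\end{proof}

\begin{lem}\label{lem cubics}
\begin{enumerate}[(i)]
\item For $d\leq3$, the spaces $Q\subset D_2$ with $\dim Q^{(1)}\geq2$ form finitely many $\GL_d$-orbits.
\item A space $C$ of cubics with $\dim C\geq2$ and $r:=\dim\partial C\leq3$ can be written in $r$ variables.
\end{enumerate}
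\end{lem}

\begin{proof}
(i) Spaces of binary quadrics, conics, and pencils of conics form finitely many orbits, and so do their annihilators. This leaves $d=\dim Q=3$. If the net $Q^\perp$ has no base point, it generates a complete intersection, and $\dim Q^{(1)}=1$. Nets of conics with a base point form finitely many orbits \cite{wall}.

(ii) Choose $F\in C$ with $\dim L_F$ maximal. Then $2\leq\dim L_F\leq r$. If $\partial F=\partial C$, then $C\subset\Sym^3L_F$. Otherwise $\dim L_F=2$, $r=3$, and $\partial C=\partial F+\partial F'$ for some $F'\in C$. Then $C\subset\Sym^3(L_F+L_{F'})$. This sum is not direct, for then it would equal $L_{F+F'}$, against maximality. So it has dimension at most $3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop punctual}}
The locus $h_1=k$ maps to $\Gr(k,d)$ by $M\mapsto M_1$. A subscheme with given tangent space $\A^k$ is a graph over its projection to $\A^k$, defined by $d-k$ arbitrary elements of the square of the maximal ideal. So the fibre is a vector bundle over the locus $h_1=k$ of $P_n(k)$. By Lemma \ref{lem orbits}, it suffices to treat the locus $h_1=d$ for each $d$. For $d\leq2$ it is Tate by induction on $d$, because $P_n(d)$ has a cell decomposition \cite{es}.

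Assume from now on that $h_1=d\geq3$. Then $M_{\leq2}=D_{\leq1}\oplus Q$ and $\sum_{i\geq2}h_i\leq9-d$. By Macaulay's bound, $h_i\leq i$ implies $h_{i+1}\leq h_i$. Hence either $h_3\leq1$, or $(h_2,h_3,\dots)$ is one of
\[
(2,2),\ (3,2),\ (2,2,1);\qquad (3,3),\ (4,2),\ (2,2,2),\ (3,2,1),\ (2,2,1,1).
\]
The last five occur only for $d=3$. We show that the stratum of each Hilbert function is Tate. If $h_3=0$, it is a Grassmannian.

\emph{Case 1: $M$ has top degree $3$.} The stratum is the vector bundle $\Hom(C,D_2/Q)$ over the variety of pairs $(C,Q)$ with $\partial C\subset Q$. This variety is $Z'_{h_2}$ for the differentiation map $C\otimes D_1^\vee\to D_2$ on $Z=\Gr(h_3,D_3)$. We apply Lemma \ref{lem rank}.

If $h_3=1$, each $Z''_r$ is a projective bundle over $\Gr(r,d)$. If $h_3\geq2$ and there are at most three variables, the fibres of $Z'_r\to\Gr(r,D_2)$ are Grassmannians. Then $Z'_r$ is Tate by Lemmas \ref{lem cubics}(i) and \ref{lem orbits}(ii), and hence so is $Z_r$. Stratifying $Z_r$ by the space of variables of $C$, and using induction on $k\leq3$, we see that the locus of $Z_r$ in $k$ variables that involves all $k$ of them is Tate. Finally, if $h_3\geq2$ and $d\geq4$, then $h_2\leq3$. By Lemma \ref{lem cubics}(ii), each $Z_r$ with $r\leq3$ is stratified by homogeneous bundles over the $\Gr(k,d)$, $k\leq3$, with those loci as fibres.

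\emph{Case 2: $h_3=1$ and $M$ has top degree $s\geq4$.} The module $M/M_{\leq2}$ is cyclic, and its annihilator is curvilinear of colength $s-2$. Such ideals form one $J_n$-orbit. So we may fix the annihilator to be $(\partial_x^{s-2},\partial_{y_1},\dots,\partial_{y_{d-1}})$, where $x,y_1,\dots,y_{d-1}$ are the variables. The terms of degree at least $4$ of a generator then involve only $x$. Applying a unit of $\C[[\partial_x]]$, we bring the generator to the form
\[
F=x^s+F_3+F_2,
\]
where $F_3$ is a cubic with no term $x^3$, and $F_2\in D_2/Q$. This form is unique. The span of $M_{\leq2}$ and $F,\partial_xF,\dots,\partial_x^{s-3}F$ is stable if and only if $Q$ contains $x^2$ and all $\partial_{y_i}F_3$. The pairs $(F_3,Q)$ thus form the scheme $Z'_{h_2-1}$ for the map
\[
\langle\partial_{y_1},\dots,\partial_{y_{d-1}}\rangle\to D_2/\C x^2
\]
over the space of cubics $F_3$. Here each $Z''_r$ is a homogeneous vector bundle over a Grassmannian, so Lemma \ref{lem rank} applies.

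\emph{Case 3: $h_3=2$ and $M$ has top degree $4$.} Given $(Q,C,M_4)$, the space $M$ is determined by a linear map $q:C\to D_2/Q$ and by lower terms $F_3\in D_3/C$, $F_2\in D_2/Q$ for each $F_4$ in a basis of $M_4$. Stability is the linear condition
\begin{equation}\label{eq linear}
\partial_vF_3\equiv q(\partial_vF_4)\bmod Q\qquad\text{for all }v\in D_1^\vee.
\end{equation}
So the fibres of $M\mapsto(Q,C,M_4)$ are affine spaces.

Suppose that $h_2=2$. By Lemma \ref{lem cubics}(ii), $Q$ is $\langle x^2,y^2\rangle$ or $\langle x^2,xy\rangle$ in suitable variables. For $i\geq2$, $M_i$ is then contained in $\langle x^i,y^i\rangle$ or $\langle x^i,x^{i-1}y\rangle$ respectively. The triples $(Q,C,M_4)$ form finitely many orbits, and Lemma \ref{lem orbits}(ii) applies.

Suppose that $h_2=3$, so that $d=3$ and $M_4=\C F_4$. Put $L=L_{F_4}$, which has dimension $1$ or $2$. Equation \eqref{eq linear} can be solved for $q$ exactly when $\partial_vF_3\in Q$ for all $v\in L^\perp$. It then determines $q$ on $\partial F_4$ and nothing more. So the dimension of the solution space depends only on $(Q,L)$, and each fibre of $M\mapsto(Q,L)$ is a vector bundle over the variety of possible $(C,M_4)$. We check that this variety is Tate and that the pairs $(Q,L)$ form finitely many orbits.
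\begin{itemize}
\item If $L=\C x$, the variety is $\PP(Q^{(1)}/\C x^3)$, and $x^2\in Q$. The squares in $\PP(Q)$ are the base points of the net $Q^\perp$. They are finite in number unless $Q$ is the space of all quadrics in two variables, and in that case its stabilizer permutes them transitively. Finiteness follows from Lemma \ref{lem cubics}(i).
\item If $L=\langle x,y\rangle$, then $C=\partial F_4$. If $Q=\Sym^2L$, the variety is $\PP^4$ minus the curve of fourth powers. Otherwise $Q\cap\Sym^2L$ is one of the two pencils above, and the variety is $\PP^1$ minus finitely many points. Let $w$ be the monomial in $x,y$ missing from the pencil. For a suitable third variable $z$, the space $Q$ is spanned by the pencil and by $z^2+cw$ or $axz+byz+cw$. The diagonal torus has finitely many orbits on these forms.
\end{itemize}

\emph{Case 4: the sequence $(2,2,1,1)$, with $d=3$.} Since $h_4=1$, the space $M_5$ is spanned by a fifth power. By the description of $Q$ in Case 3, the sequences $(M_i)$ form two orbits. So we may fix $M_5=\C x^5$, $M_4=\C x^4$ and $C=\langle x^3,F'_3\rangle$, with $F'_3=y^3$ or $x^2y$. Then $M$ is spanned by $M_{\leq2}$, $F$, $\partial_xF$, $\partial_x^2F$ and $F'$, where
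\[
F=x^5+F_4+F_3+F_2,\qquad F'=F'_3+F'_2.
\]
The lower terms are unique if we require them to contain no monomial of the $M_i$. The span is stable if and only if, for $v\in\{y,z\}$, there are scalars $a_v,b_v$ with
\[
\partial_vF_4=20a_vx^3+b_vF'_3,\qquad \partial_vF_3\equiv a_v\partial_x^2F_4+b_vF'_2\bmod Q.
\]
The first equation says that $F_4\in\langle x^3y,x^3z,yF'_3\rangle$, and it determines $a_v$ and $b_v$. For fixed $F_4$ the second equation is affine-linear. So the fibres of $M\mapsto F_4$ are affine spaces or empty. The diagonal torus acts on the three coefficients of $F_4$ by the characters $y/x^2$, $z/x^2$ and $yF'_3/x^5$. These are independent, so there are finitely many orbits, and Lemma \ref{lem orbits}(ii) applies once more. \qed

\section{Multiplicative Chow--K\"unneth decomposition for $X^{[n]}$, $n\leq10$}

\subsection{Proof of Theorem \ref{thm main}}
The fibres of the Hilbert--Chow morphism $\rho$ are products of schemes $P_m(d)$ with $m\leq n$. Proposition \ref{prop punctual} and Theorem \ref{thm criterion}, with $R=B_n$, give (i)$\Rightarrow$(ii) and the assertion on Chern classes.

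Assume (ii), for any $n\geq2$. The class $c_d(X)$ is the self-intersection of the diagonal, so it has grade $0$ by Lemma \ref{lem graded}. We may therefore assume $d\geq2$. Let $\Omega\subset X^{(n)}$ be the open set of cycles supported on at least $n-1$ points. Its complement has codimension at least $2d$, so classes of smaller codimension can be computed on $\Omega$. The variety $Y^\circ=\rho^{-1}(\Omega)$ is smooth and irreducible. It is the $\Sn$-quotient of the blow-up of the preimage of $\Omega$ in $X^n$ along the diagonals $\Delta_{ab}$, which are disjoint there. The class $e=-c_1(\mathcal O_X^{[n]})$ pulls back to the exceptional divisor.

Let $\gamma\in\CH_{nd}(X^{[n]})$ and $\delta\in\CH^1(X^{[n]})$ be the grade-$0$ components of $[\overline{Y^\circ}]$ and of $e$. By (ii), all the classes $\rho_*(\delta^k\cap\gamma)$ have grade $0$.

The other components of $[\overline{Y^\circ}]$ are homologically trivial, so $\gamma|_{Y^\circ}=[Y^\circ]$. Likewise $\delta-e$ is homologically trivial on a desingularization of $\overline{Y^\circ}$. As $X^{(n)}$ has rational singularities, it follows that $\delta=e+\rho^*\eta$ on $Y^\circ$, for some $\eta\in\operatorname{Pic}^0(X^{(n)})_\Q$. Then $\eta=\rho_*(\delta\cap\gamma)$ has grade $0$. But $\operatorname{Pic}^0$ has grade $1$, since correspondences act on it through their action on $\HH^1$. Hence $\eta=0$.

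Let $0<j<d$. By the description of $Y^\circ$, the pull-back of $\rho_*(\delta^{d+j}\cap\gamma)$ to $X^n$ is a non-zero multiple of
\[
\sum_{a<b}\Delta_{ab}\cdot p_a^*s_j(X),
\]
where $s_j(X)$ is the Segre class of $\mathscr T_X$. This sum therefore has grade $0$. Let $o$ be the grade-$0$ component of the class of a point of $X$; it has degree $1$. Multiply the sum by $p_3^*o\cdots p_n^*o$ and push forward to the first factor. The terms with $b\geq3$ vanish because $s_j(X)\cdot o=0$, and the term $(a,b)=(1,2)$ gives $s_j(X)$. So $s_j(X)$ has grade $0$ for all $j<d$, and hence so does $c_j(X)$. \qed

\subsection{Desingularizing $X^{[4]}$ and $X^{[5]}$}
\begin{proof}[Proof of Theorem \ref{thm res}]
Let $n=4$ or $5$. We have $B_n=\A^{n-1}\times B_n^0$, where $B_n^0$ is the locus on which $e_1,\dots,e_{n-1}$ have trace zero. Write $e_ie_j=\sum_kc_{ij}^ke_k$. On $B_n^0$, taking traces gives
\[
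(n-2)c_{ij}^0=\sum_{k,l\geq1}c_{ik}^lc_{jl}^k\qquad(i,j\geq1).
\]
So $B_n^0$ is an affine cone in the coordinates $c^k_{ij}$ with $k\geq1$. Its vertex is the local algebra with $\m^2=0$. Let $R_1$ be the blow-up of $B_n$ along the $G$-orbit $\A^{n-1}\times\{0\}$. It is a line bundle over $\A^{n-1}\times\PP(B_n^0)$. Its singularities are therefore smoothly equivalent to those of $B_n^0\setminus\{0\}$. The algebras in this last locus embed in $\A^{n-2}$, so by \S\ref{sec alg} these singularities occur on $(\A^{n-2})^{[n]}$.

For $n=4$ it follows that $R:=R_1$ is smooth. For threefolds this is Katz's desingularization \cite{katz}. For $n=5$ we use a result of Hu \cite[\S4]{hu}: every singular point of $(\A^3)^{[5]}$ has a neighbourhood which is open in the product of $\A^6$ with the Pl\"ucker cone over $\Gr(2,6)$. Hence the blow-up $R$ of $R_1$ along its reduced singular locus is smooth, and the fibres of $R\to R_1$ are points or copies of $\Gr(2,6)$. In both cases $X[R]\to X^{[n]}$ is a projective desingularization.

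There are finitely many isomorphism classes of commutative algebras of dimension at most $5$ \cite{poonen}. So $\GL_{n-1}$ has finitely many orbits on $\PP(B_n^0)$, and the fibres of $R\to B_n$ are Tate by Lemma \ref{lem orbits}(ii). For the same reason $J_n$ has finitely many orbits on $P_m(d)$ for $m\leq n$. By Lemma \ref{lem orbits}(ii) again, the fibres of $\A^d[R]\to(\A^d)^{(n)}$ are Tate. We conclude by Theorem \ref{thm criterion}, with self-duality given by \cite[Proposition 2.7]{flv}.
\end{proof}

\section{Hilbert schemes with no Chow--K\"unneth decomposition}

The simplest variety with no Chow--K\"unneth decomposition is an elliptic curve with two general points identified. We find a family of cycles on $X^{[n]}$ that behaves like such a curve. The comparison of $X^{[n]}$ with the space of finite algebras is in the spirit of \cite{hjnty}. The encoding of equations in graded algebras is in the tradition of Murphy's law; see \cite{jel}.

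\subsection{An obstruction}
Fix an elliptic curve $E$ and points $c_1,c_2\in E$ whose difference is not torsion. We call a class $\Gamma\in\CH_{j+1}(E\times Y)$ \emph{pinched} if $\Gamma_*c_1=\Gamma_*c_2$ in $\CH_j(Y)$, while $\Gamma_*:\HH_1(E)\to\HH_{2j+1}(Y)$ is non-zero. We use the same word in equivariant Chow groups and homology, which we index as in \cite{eg}.

\begin{lem}\label{lem obstruction}
A projective scheme $Y$ with a Chow--K\"unneth decomposition has no pinched class.
\end{lem}

\begin{proof}
Put $N=\h^{2j+1}(Y)^\vee\tw{-j}$. The complex $\HH^i(N)$ is acyclic for $i\neq-1$. The degree-zero cohomology $H$ of the complex $\HH^{-1}(N)$ is, up to a twist, the lowest weight part of $\HH_{2j+1}(Y)$. A pinched class gives a morphism $\h(E)^\vee\to N$ which kills $c_1-c_2:\one\to\h(E)^\vee$ and induces a non-zero map $\HH_1(E)\to H$. This map is split injective, because $\HH_1(E)$ is a simple Hodge structure and polarizable Hodge structures are semisimple.

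The rational Deligne cohomology of a Chow motive $M$ sits in a functorial exact sequence
\[
0\to\operatorname{Ext}^1_{\mathrm{MHS}}(\Q,\HH^{-1}(M))\to\HH^0_{\mathscr D}(M)\to\Hom_{\mathrm{MHS}}(\Q,\HH^0(M))\to0.
\]
Apply this termwise to $N$. By semisimplicity, the complex on the right is acyclic, and the degree-zero cohomology of $\HH^0_{\mathscr D}(N)$ is $\operatorname{Ext}^1(\Q,H)$. So the Abel--Jacobi class of $c_1-c_2$, which lies in $\operatorname{Ext}^1(\Q,\HH_1(E))=E(\C)\otimes\Q$, maps to zero in $\operatorname{Ext}^1(\Q,H)$. That class is non-zero and the map is injective, a contradiction.
\end{proof}

\begin{prop}\label{prop transfer}
Let $T\subset G$ be the diagonal torus, and let $F\subset B_n$ be the fixed locus of a subtorus $T'$. Let $\Gamma\in\CH^T_{j+1}(E\times F)$ satisfy $\Gamma_*c_1=\Gamma_*c_2$ in $\CH_j^T(F)$, and assume that it induces a non-zero map $\HH_1(E)\to\HH_{2j+1}(F)$ in ordinary homology. Then $X^{[n]}$ has a pinched class whenever $d\geq n^3$.
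\end{prop}

\begin{proof}
The module $\HH_*^{T'}(F)=\HH_*(F)\otimes\HH^*(BT')$ is free over $\HH^*(BT')$. By the localization theorem \cite{brion}, its map to $\HH_*^{T'}(B_n)$ has torsion kernel, so it is injective. Hence the push-forward of $\Gamma$ to $B_n$ acts non-trivially in $T'$-equivariant homology, and so also in $T$-equivariant homology. It is thus a $T$-equivariant pinched class on $B_n$.

We claim that the smooth pull-back $\HH^T_{2j+1}(B_n)\to\HH^T_{2j+1+2nd}(\Emb(X))$ is injective. The scheme $\Emb(\A^d)$ is open in $B_n\times(\C^n)^d$. It contains the locus where the $d$ vectors span $\C^n/\C e_0$. Its complement therefore has dimension at most
\[
\dim B_n+nd-(d-n+2)\leq nd,
\]
since $\dim B_n\leq n^3/2$. As $j\geq0$, the complement has no homology in degree $2j+1+2nd$. This proves the claim for $\A^d$. Now let $\mathbb D$ be a polydisc, embedded as an analytic open subset of both $\A^d$ and $X$. By scaling, the complement of $\Emb(\mathbb D)/T$ in $\Emb(\A^d)/T$ is the product of a space with a closed half-line, so it has no Borel--Moore homology. The claim follows for $\mathbb D$. It follows for $X$ because the pull-back to $\Emb(\mathbb D)$ factors through $\Emb(X)$.

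We obtain a pinched class on $\Emb(X)/T$, which is a tower of projective bundles and affine bundles over $X^{[n]}$. The projective bundle formula splits this class into finitely many classes on $E\times X^{[n]}$, compatibly with the actions on Chow groups and on homology. All of them kill $c_1-c_2$, and at least one is non-zero on $\HH_1(E)$.
\end{proof}

\subsection{A singular curve}
Let $C\subset\Gm^2$ be the curve $(y-1)^2+xy(x-1)^2=0$. The function $w=(2y-2+x(x-1)^2)/(x-1)$ satisfies $w^2=x(x(x-1)^2-4)$. So $\xi=4/x$ and $\eta=4w/(\sqrt{-1}\,x^2)$ identify the normalization of $C$ with an open subset of
\[
E:\ \eta^2=\xi^3-\xi^2+8\xi-16.
\]
The points $c_1=(4,8)$ and $c_2=-c_1$ both lie over $(1,1)\in C$. One finds $2c_1=(2,-2)$, $4c_1=(13,46)$ and $\xi(5c_1)=148/81$. By the Nagell--Lutz theorem, $c_1-c_2=2c_1$ is not torsion.

Let $M(x,y)$ be the $8\times8$ matrix whose rows are the linear forms
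\[
t_2+yt_1,\quad t_3+yt_1,\quad t_4+yt_2,\quad t_5+xt_2,\quad t_6+xt_5,\quad t_7+xt_5,\quad t_8+xt_6,\quad t_1+\dots+t_8.
\]
It has $42$ zero entries. The first seven rows are independent, and their kernel is spanned by
\[
\kappa(x,y)=(1,\,-y,\,-y,\,y^2,\,xy,\,-x^2y,\,-x^2y,\,x^3y).
\]
The sum of these coordinates is the equation of $C$. So on $\Gm^2$ the matrix $M$ has rank $7$ along $C$ and rank $8$ elsewhere.

Enlarge $M$ to an $8\times11$ matrix $M^+$ by adding the columns $p_u={}^t(u,\dots,u,1)$ for $u\in\{1,x,y\}$. We single out sixteen submatrices of $M^+$, called \emph{blocks}:
\begin{itemize}
\item the block $q_0=M$;
\item the $7\times3$ block on the first seven rows and the columns $p_1,p_x,p_y$;
\item for each of the $14$ entries $M_{rp}=u\neq0$ with $r\leq7$, the $2\times2$ block on the rows $r,8$ and the columns $p,p_u$.
\end{itemize}
All blocks other than $q_0$ have rank one. Conversely, suppose that a complex matrix has the same zero entries as $M^+$, that its last row and its column $p_1$ consist of ones, and that these fifteen blocks have rank one. The $7\times3$ block then forces the columns $p_x$ and $p_y$ to be constant in the first seven rows, and the $2\times2$ blocks copy these constants into place. So the matrix is $M^+(x,y)$ for a unique $(x,y)\in\Gm^2$.

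\subsection{Graded algebras}
Let $\Lambda$ be the free abelian group on the columns $p$, the blocks $q$, the rows $r$, and one more symbol $\epsilon$. We define a $\Lambda$-graded vector space $A$, with $A_0=\C e_0$ and with further components in the following degrees:
\[
\begin{array}{llll}
\text{level }1:& q-p,& r-q,& p+i\epsilon;\\
\text{level }2:& r-p,& q+i\epsilon,& p-q+r+i\epsilon;\\
\text{level }3:& r+i\epsilon.
\end{array}
\]
Here $i\in\{0,1\}$, and a row or column written together with a block must belong to that block. The components are lines, with two exceptions: $W:=A_{q_0}$ has dimension $7$, and $A_{p-q_0+r}=0$ when $M_{rp}=0$. Counting by levels,
\[
\dim A=1+(82+22)+(88+38+240)+16=487.
\]
For $n>487$ we add $n-487$ lines whose degrees are new free generators of $\Lambda$. They can have no non-zero products except with $e_0$, and they play no further role.

Choose a homogeneous basis of $A$. The $\Lambda$-graded products form the fixed locus $F\subset B_n$ of a subtorus of $T$. To describe it, note that the level is additive, being the linear form $p\mapsto1$, $q\mapsto2$, $r\mapsto3$, $\epsilon\mapsto0$. Comparing degrees, one finds that the possible products and their structure constants are
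\[
\begin{array}{ll}
v^i_{qp}:A_{q-p}\otimes A_{p+i\epsilon}\to A_{q+i\epsilon},&
\ell^i_{rq}:A_{r-q}\otimes A_{q+i\epsilon}\to A_{r+i\epsilon},\\[2pt]
c_{rqp}:A_{r-q}\otimes A_{q-p}\to A_{r-p},&
z^i_{rp}:A_{r-p}\otimes A_{p+i\epsilon}\to A_{r+i\epsilon},\\[2pt]
a^i_{rqp}:A_{r-q}\otimes A_{p+i\epsilon}\to A_{p-q+r+i\epsilon},\quad&
b^i_{rqp}:A_{q-p}\otimes A_{p-q+r+i\epsilon}\to A_{r+i\epsilon}.
\end{array}
\]
Three non-zero degrees of $A$ add up to a degree of $A$ only if they are $p+i\epsilon$, $q-p$ and $r-q$. Associativity therefore amounts to the equations
\begin{equation}\label{eq assoc}
\ell^i_{rq}v^i_{qp}=c_{rqp}z^i_{rp}=a^i_{rqp}b^i_{rqp},
\end{equation}
in which the last term is $0$ if $(q,i)=(q_0,0)$ and $M_{rp}=0$.

The $v^0_{q_0p}$ and $\ell^0_{rq_0}$ form linear maps $v:\C^8\to W$ and $\ell:W\to\C^8$. The other structure constants are scalars, and they form a point $\tau$ of an affine space $\A$. The system \eqref{eq assoc} consists of equations in $\tau$ alone, together with
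\[
\ell\circ v=m(\tau),\qquad m(\tau):=(c_{rq_0p}z^0_{rp})_{r,p}.
\]
Let $\TT\subset\A$ be the locus where the equations in $\tau$ hold and all coordinates are non-zero, except for the $42$ coordinates $z^0_{rp}$ with $M_{rp}=0$. Those $42$ then vanish by \eqref{eq assoc}. The remaining equations equate monomials, so $\TT$ is an algebraic group under coordinatewise multiplication.

\begin{lem}\label{lem theta}
There are a surjective homomorphism $\theta:\TT\to\Gm^2$, invariant under $T$, and diagonal matrices $\alpha,\beta$ of characters of $\TT$, such that $m(\tau)=\alpha(\tau)M(\theta(\tau))\beta(\tau)$.
\end{lem}

\begin{proof}
Put $\zeta_{rp}=z^0_{rp}/z^1_{rp}$. On a block $q\neq q_0$, \eqref{eq assoc} gives $\zeta_{rp}=(\ell^0_{rq}/\ell^1_{rq})(v^0_{qp}/v^1_{qp})$. So these blocks of $\zeta$ have rank one. The normalized matrix with entries $\zeta_{rp}\zeta_{8p_1}/(\zeta_{rp_1}\zeta_{8p})$ is therefore $M^+(\theta(\tau))$ for a homomorphism $\theta$. The torus $T$ only rescales the rows and columns of $\zeta$, so it preserves $\theta$. The formula for $m$ follows from $m(\tau)_{rp}=\ell^1_{rq_0}\zeta_{rp}v^1_{q_0p}$.

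To reach a given $(x,y)$, set all $c$, all $a$, and all coordinates with $i=1$ equal to $1$. Set $z^0_{rp}=b^0_{rqp}=M^+_{rp}(x,y)$, and obtain $\ell^0_{rq}$ and $v^0_{qp}$ by factoring the blocks of rank one.
\end{proof}

\subsection{Proof of Theorem \ref{thm no}}
By Lemma \ref{lem obstruction}, it suffices to construct a class $\Gamma$ as in Proposition \ref{prop transfer}.

Put $k(\tau)=[\beta(\tau)^{-1}\kappa(\theta(\tau))]\in\PP^7$. Its coordinates are characters of $\TT$ up to sign. So $\tau\mapsto(\tau,k(\tau))$ is an orbit map for a diagonal action of $\TT$ on $\A\times\PP^7$. For $s\in\Gm^2$, let $O_s$ be the closure of the image of $\theta^{-1}(s)$. Since $\tau\cdot O_s=O_{\theta(\tau)s}$, the $O_s$ form a homogeneous, hence flat, family over $\Gm^2$. Pull this family back to the normalization of $C$, and let $O\subset E\times\A\times\PP^7$ be its closure. The fibres of $O$ over $c_1$ and $c_2$ are both equal to $O_{(1,1)}$.

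The torus $T$ acts on the source of $v$, hence on $\PP^7$, and $m$ is equivariant. If $\theta(\tau)\in C$, then $k(\tau)=\ker m(\tau)$. So $O$ is $T$-stable and contained in $E\times Z$, where
\[
Z:=\{(\tau,k)\in\overline{\TT}\times\PP^7:\ m(\tau)k=0\}.
\]
The pairs $(v,\ell)$ with $v(k)=0$ form a vector bundle over $Z$. On its total space, $\ell\circ v-m(\tau)$ is an equivariant section of $\Hom(\C^8/k,\C^8)$. The zero scheme $\tilde F$ of this section is closed in $F\times\PP^7$, so it is proper over $F$.

Pull $[O]$ back to the vector bundle, take the refined intersection with the zero section, and push forward from $E\times\tilde F$. This defines $\Gamma\in\CH^T_*(E\times F)$. The three operations commute with restriction to a point of $E$ \cite[Theorems 6.2 and 6.4]{fulton}. Hence $\Gamma_*c_1=\Gamma_*c_2$.

Finally, let $F^\circ\subset F$ be the open subset where $\tau\in\TT$ and $\theta(\tau)$ is not a singular point of $C$. On $F^\circ$ the matrix $m(\tau)=\ell\circ v$ has rank at most $7$. By Lemma \ref{lem theta}, $\theta(\tau)\in C$ and the rank is exactly $7$. So $v$ is surjective with kernel $k(\tau)$, and it determines $\ell$. Thus $F^\circ$ is a $\GL(W)$-torsor over $\theta^{-1}(C_{\mathrm{reg}})$. In particular it is smooth, and it has a dominant morphism $\varphi:F^\circ\to C_{\mathrm{reg}}\subset E$.

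Over $F^\circ$ the map $\tilde F\to F$ is an isomorphism. The section $\ell\circ v-m(\tau)$ is transverse to zero there, because its derivative in $\ell$ is bijective. So $\Gamma$ restricts on $E\times F^\circ$ to the transposed graph of $\varphi$. By Poincar\'e duality, this graph acts as $\varphi^*:\HH^1(E)\to\HH^1(F^\circ)$, which is injective since $\varphi$ is dominant. Hence $\Gamma$ is non-zero on $\HH_1(E)$, as required. \qed

\end{document}
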